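\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]

\def\fs{{\mathfrak s}}
\def\cP{{\cal P}} \def\cL{{\cal L}} \def\cN{{\cal N}}
\def\cR{{\cal R}} \def\cD{{\cal D}} \def\cF{{\cal F}}
\def\cW{{\cal W}} \def\cS{{\cal S}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\half}{{\textstyle{\frac{1}{2}}}}
\newcommand{\PB}{\{\cdot\,,\cdot\}}
\newcommand{\proof}{\textbf{Proof:}~}
\newcommand{\qed}{{\hfill \rule{5pt}{5pt}}\par}
\def\diag{\mathop{\rm diag}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}

\numberwithin{equation}{section}

\begin{document}
\parskip=6pt
\parindent=0pt

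\begin{center}
\begin{LARGE}
\textbf{Multi-Hamiltonian structures\\[1ex]
for Degasperis--Procesi and Novikov peakons}
\end{LARGE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
We prove that the $n$-peakon systems of the Degasperis--Procesi and Novikov equations are multi-Hamiltonian for every $n$. Their known quadratic Poisson structure belongs to a sequence of compatible brackets, one of each integer degree in the Lax matrix. The symplectic forms of the brackets of degree zero and one are given in closed form.

The bracket of degree one has a dynamical $r$-matrix, and this is unavoidable: for $n\geq3$, no constant $r$-matrix gives a non-zero linear bracket on either Lax matrix. This proves a conjecture of Avan, Frappat and Ragoucy and answers their question on linear structures.

The obstruction is one of parity. All brackets of positive even degree are polynomial in the Lax matrix. For $n\geq 3$, a rational bracket obeying the recursion relation of an odd degree must have a pole where two eigenvalues add up to zero.
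\end{abstract}

\section{Introduction}

The peakons of the Camassa--Holm, Degasperis--Procesi and Novikov equations are weak solutions
\begin{equation}\label{eq:u}
u(z,t)=\sum_{i=1}^n p_i(t)\,e^{-|z-q_i(t)|}\,.
\end{equation}
In each case the motion of $(p_i,q_i)$ preserves the spectrum of an $n\times n$ Lax matrix $L$, and hence the Hamiltonians
\begin{equation}
H_m=\frac1m\tr L^m\quad(m\neq0)\,,\qquad H_0=\log\det L\,.
\end{equation}
These commute for any bracket of the form \cite{BV}
\begin{equation}\label{eq:lin}
\{L_1,L_2\}=[r_{12},L_1]-[r_{21},L_2]\,,\qquad L_1=L\otimes\II\,,\quad L_2=\II\otimes L\,.
\end{equation}
When $r$ is constant, the bracket is linear in $L$. Ragnisco and Bruschi \cite{RB} found such a structure for the Camassa--Holm peakons. Avan, Frappat and Ragoucy \cite{AFR} showed that the brackets inherited from the three field equations \cite{dGHH,HW} are quadratic in $L$. We denote these brackets by $\PB_2$. The existence of a companion to $\PB_2$ stands as follows.

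1. For Camassa--Holm peakons, the linear and quadratic brackets form a bi-Hamiltonian pair in the sense of Magri \cite{Magri}. This has since been extended to a deformation of the model \cite{AFR23,AFR25}. A whole family of compatible brackets is known in spectral variables \cite{GV}.

2. For Degasperis--Procesi peakons, a two-parameter family of constant $r$-matrices was excluded in \cite{AFR} by computer for $n\leq7$. The existence and the form of a linear structure were left open.

3. For Novikov peakons, a linear structure was found in \cite{AFR} at $n=2$, and a four-parameter family was excluded by computer for $3\leq n\leq5$. It was conjectured there that for $n>2$ there is no linear structure, at least none directly tied to the quadratic one. The general question was again left open.

We settle the last two cases for all $n$. Throughout, the phase space $\cP$ is the set where $q_1<\dots<q_n$ and all $p_i>0$. We denote by $\cL$ its quotient by translations, which is the manifold of Lax matrices.

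\begin{thm}\label{thm:main}
Let $L$ be the Lax matrix of the Degasperis--Procesi or of the Novikov peakons.

(i) The quadratic bracket belongs to a sequence $\PB_k$, $k\in\ZZ$, of non-degenerate and mutually compatible Poisson brackets on $\cP$, such that
\begin{equation}\label{eq:lenard}
\{f,H_m\}_k=\{f,H_{m+k-2}\}_2\,,\qquad \dot f=\{f,H_{3-k}\}_k\,.
\end{equation}
The matrix $\{L_1,L_2\}_k$ is rational and homogeneous of degree $k$ in $L$. For $k=1$ it has the form \eqref{eq:lin}, with a dynamical $r$-matrix of degree zero.

(ii) If $n\geq3$, a bracket on $\cL$ of the form \eqref{eq:lin} with constant $r$ is zero. This fails for $n=2$.

(iii) For even $k\geq2$, $\{L_1,L_2\}_k$ is polynomial in the entries of $L$. For odd $k$ and $n\geq3$, no Poisson bracket on $\cL$ which is polynomial in these entries obeys the first relation in \eqref{eq:lenard} for $m=1,\dots,n$.
\end{thm}

Thus the first polynomial bracket after the quadratic one in the recursion is quartic.

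Writing compatible brackets in spectral variables is the method of Faybusovich and Gekhtman for Toda lattices \cite{FG}. The outcome depends on the choice of angle variables, and a general choice gives nothing explicit in $(p,q)$. We fix the angles by means of a second symplectic form, which is elementary in $(p,q)$. It is suggested by the local Hamiltonian operator $\partial(1-\partial^2)(4-\partial^2)$ of Degasperis, Holm and Hone \cite{DHH}, whose inverse has a kernel smooth enough to be restricted to peakons. We rely on the solution formulas of Lundmark and Szmigielski \cite{LS}. We evaluate invariant tensors at large time, an idea going back to Moser \cite{Moser}.

Section \ref{sect:DP} proves (i) and (ii) for Degasperis--Procesi peakons, and Section \ref{sect:Nov} does so for Novikov peakons. Section \ref{sect:poly} proves (iii) for both. The last section lists some remaining problems.

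\section{Degasperis--Procesi peakons}\label{sect:DP}

Put $\fs_{ij}=\sgn(i-j)$, with $\sgn(0)=0$, and $T_{ij}=1+\fs_{ij}$, $E_{ij}=e^{-|q_i-q_j|}$. The peakon equations are
\begin{equation}\label{eq:dyn}
\dot q_i=\sum_j p_jE_{ij}\,,\qquad \dot p_i=2p_i\sum_j\fs_{ij}\,p_jE_{ij}\,.
\end{equation}
They are generated by $H_1=\sum_ip_i$ through the Poisson bracket \cite{dGHH}
\begin{equation}\label{eq:PB2}
\{p_i,p_j\}_2=2\fs_{ij}\,p_ip_jE_{ij}\,,\quad \{q_i,p_j\}_2=p_jE_{ij}\,,\quad \{q_i,q_j\}_2=\half\fs_{ij}(1-E_{ij})\,.
\end{equation}
The Lax matrix is $L_{ij}=\sqrt{p_ip_j}\,(T_{ij}-\fs_{ij}E_{ij})$. In terms of the column vectors
\begin{equation}
v_i=\sqrt{p_i}\,,\qquad x_i=v_i\,e^{q_i}\,,\qquad y_i=v_i\,e^{-q_i}\,,
\end{equation}
it is the unique matrix such that
\begin{equation}\label{eq:charL}
L+L^t=2vv^t\qquad\text{and}\qquad N=L-xy^t\ \text{ is strictly lower triangular.}
\end{equation}
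The $v_i$ and the $E_i=E_{i,i+1}$ are coordinates on $\cL$.

\subsection{The spectral variables}

For $0\leq k\leq n$ define, with sums over the subsets $I\subset\{1,\dots,n\}$ of size $k$,
\begin{equation}
U_k=\sum_{I}\Psi_I\prod_{i\in I}\rho_i\,,\qquad V_k=\sum_{I}\Psi_I\prod_{i\in I}\frac{\rho_i}{\lambda_i}\,,\qquad
\Psi_I=\prod_{\substack{i,j\in I\\ i<j}}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j(\lambda_i+\lambda_j)}\,.
\end{equation}
Set $U_{n+1}=V_{-1}=0$ and $W_k=U_kV_k-U_{k+1}V_{k-1}$. We use the following result of \cite{LS} (see Corollary 2.23 and Theorem 4.16 there; our $\lambda_i$ are the reciprocals of their eigenvalues). The formulas
\begin{equation}\label{eq:LS}
e^{q_{n+1-k}}=\frac{U_k}{V_{k-1}}\,,\qquad p_{n+1-k}=\frac{U_k^2\,V_{k-1}^2}{W_k\,W_{k-1}}\,,\qquad k=1,\dots,n\,,
\end{equation}
define a bijection from $\{0<\lambda_1<\dots<\lambda_n,\ \rho_i>0\}$ onto $\cP$, which turns \eqref{eq:dyn} into $\dot\lambda_i=0$, $\dot\rho_i=\lambda_i\rho_i$.

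As $t\to+\infty$, the subset $\{n+1-k,\dots,n\}$ dominates in $U_k$ and $V_k$, and $U_kV_k$ dominates in $W_k$. Hence
\begin{equation}\label{eq:asym}
p_i(t)=\lambda_i+O(e^{-\delta t})\,,\qquad q_i(t)=\lambda_it+q_i^++O(e^{-\delta t})\,,
\end{equation}
for some $\delta>0$, where
\begin{equation}\label{eq:g}
q_i^+=\log\rho_i+2\sum_{j>i}g_{ij}-(n-i)\log\lambda_i\,,\qquad g_{ij}=\log\frac{|\lambda_i-\lambda_j|}{\sqrt{\lambda_i+\lambda_j}}\,.
\end{equation}
Since $U_k$ and $V_k$ are finite sums of exponentials in $t$, these estimates are locally uniform in the initial data and may be differentiated with respect to them.

For a matrix $C$ with strictly upper triangular part $C_+$, let $M(C)=C_+^t-C_+$. This is the antisymmetric matrix which makes $C+M(C)$ lower triangular, familiar from the $QR$ flows \cite{Symes}.

\begin{lemma}\label{lem:spec}
The $\lambda_i$ are the eigenvalues of $L$. If $\Pi_i$ are the spectral projectors, then
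\begin{equation}\label{eq:rho}
\lambda_i\rho_i=v^t\,\Pi_i\,x\,,\qquad \rho_i\frac{\partial L}{\partial\rho_i}=[M(\Pi_i),L]\,.
\end{equation}
In particular \eqref{eq:LS} is a diffeomorphism.
\end{lemma}
\proof Let $C$ commute with $L$, put $M=M(C)$ and $K=C+M$, and consider the variation
\begin{equation}\label{eq:var}
\dot v=Mv\,,\qquad\dot x=Kx\,,\qquad\dot y=-K^ty\,.
\end{equation}
By \eqref{eq:charL}, the matrix $[M,L]=[K,L]$ has symmetric part $\frac{d}{dt}(vv^t)$, and it agrees with $\frac{d}{dt}(xy^t)$ on and above the diagonal. Comparing diagonals shows that \eqref{eq:var} preserves the relations $x_iy_i=v_i^2$, so it is tangent to $\cP$. It then follows that $\dot L=[M,L]$ and $\frac{d}{dt}(v^t\Pi_ix)=v^t\Pi_iCx$.

For $C=L$ one has $M_{ij}=\fs_{ij}v_iv_jE_{ij}$ and $K_{ij}=T_{ij}v_iv_j$, and \eqref{eq:var} is the flow \eqref{eq:dyn}. By \eqref{eq:asym}, $L(t)$ tends to a triangular matrix with diagonal $\lambda_i$, so these are its eigenvalues. The last column of $L$ is $y_nx$, whence
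\[
\sum_i\frac{v^t\Pi_ix}{\lambda_i}=v^tL^{-1}x=e^{q_n}=\sum_i\rho_i\,.
\]
On both sides the $i$-th term evolves as $e^{\lambda_it}$, so the terms are equal one by one. The choice $C=\Pi_i$ gives the second formula. \qed

\subsection{The second symplectic structure}

The odd function
\begin{equation}
\kappa(z)=\sgn(z)\big(3-4e^{-|z|}+e^{-2|z|}\big)
\end{equation}
is of class $C^3$, with $\kappa'(0)=2$ and $4\kappa'-\kappa'''=12e^{-|z|}$. Writing $\kappa_{ij}=\kappa(q_i-q_j)$, and similarly for the derivatives, we define
\begin{equation}\label{eq:Omega}
\Omega=\frac14\sum_{i,j}\Big(\kappa_{ij}\,dp_i\wedge dp_j+2p_i\,\kappa'_{ij}\,dq_i\wedge dp_j-p_ip_j\,\kappa''_{ij}\,dq_i\wedge dq_j\Big)\,.
\end{equation}
Separating the three terms of $\kappa$ gives an expression which is visibly closed:
\begin{equation}\label{eq:Omega2}
\Omega=\frac14\sum_{i,j}T_{ij}\Big(3\,d(v_i^2)\wedge d(v_j^2)-4\,d(v_iy_i)\wedge d(v_jx_j)+d(y_i^2)\wedge d(x_j^2)\Big)\,.
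\end{equation}

\begin{lemma}\label{lem:inv}
The form $\Omega$ is invariant under the flow \eqref{eq:dyn}.
\end{lemma}
\proof Let $\mu=\sum_ip_i\delta_{q_i}$, so that $u=e^{-|z|}*\mu$. For tangent vectors $Y,Z$ to $\cP$, formula \eqref{eq:Omega} says that $\Omega(Y,Z)=-\half\langle Z\mu\,,\,\kappa*Y\mu\rangle$.

Between the peaks, $u^2$ is a combination of $1$ and $e^{\pm2z}$. At $q_i$, by \eqref{eq:dyn}, its first derivative jumps by $-4p_i\dot q_i$ and its second derivative by $4\dot p_i$. Therefore $4\dot\mu=(\partial^3-4\partial)u^2$, and $\kappa*\dot\mu=-3\,e^{-|z|}*u^2$. For the vector field $X$ of \eqref{eq:dyn} we obtain
\[
\Omega(X,Z)=\frac32\int u^2\,Zu\,dz=Z\Big(\frac12\int u^3dz\Big)\,.
\]
So $\iota_X\Omega$ is exact, and $\Omega$ is closed. \qed

The two invariant tensors can be brought to normal form simultaneously.

\begin{prop}\label{prop:darboux}
Let $\theta_i=\log\rho_i+\sum_{j\neq i}g_{ij}$, with $g_{ij}$ as in \eqref{eq:g}. Then
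\begin{equation}
\{\theta_i,\lambda_j\}_2=\lambda_i\delta_{ij}\,,\qquad\{\theta_i,\theta_j\}_2=\{\lambda_i,\lambda_j\}_2=0\,,\qquad \Omega=\sum_i\lambda_i\,d\theta_i\wedge d\lambda_i\,.
\end{equation}
\end{prop}
\proof The functions $p_i(t)$ and $q_i(t)-tp_i(t)$ of the initial data converge, with their derivatives, to $\lambda_i$ and $q_i^+$. The flow is Poisson, so their brackets are computed from \eqref{eq:PB2} at time $t$. For $i\neq j$, $E_{ij}(t)$ decays exponentially. In the limit,
\[
\{\lambda_i,\lambda_j\}_2=0\,,\qquad\{q_i^+,\lambda_j\}_2=\lambda_i\delta_{ij}\,,\qquad\{q_i^+,q_j^+\}_2=\half\fs_{ij}\,.
\]
By Lemma \ref{lem:inv} we may also insert \eqref{eq:asym} in \eqref{eq:Omega} and let $t\to+\infty$. This gives
\[
\Omega=\sum_i\lambda_i\,dq_i^+\wedge d\lambda_i+\frac32\sum_{i>j}d\lambda_i\wedge d\lambda_j\,.
\]
Now $\theta_i=q_i^++\sum_{j\neq i}\fs_{ij}g_{ij}+(n-i)\log\lambda_i$. With $\partial_i=\partial/\partial\lambda_i$ we find
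\begin{align*}
\{\theta_i,\theta_j\}_2&=\half-(\lambda_i\partial_i+\lambda_j\partial_j)g_{ij}\qquad(i>j)\,,\\
\sum_i\lambda_i\,d\theta_i\wedge d\lambda_i&=\sum_i\lambda_i\,dq_i^+\wedge d\lambda_i-\sum_{i>j}(\lambda_i\partial_j+\lambda_j\partial_i)g_{ij}\;d\lambda_i\wedge d\lambda_j\,.
\end{align*}
The result follows from $(\lambda_i\partial_i+\lambda_j\partial_j)g_{ij}=\frac12$ and $(\lambda_i\partial_j+\lambda_j\partial_i)g_{ij}=-\frac32$. \qed

\paragraph{The hierarchy.} For $k\in\ZZ$ we set
\begin{equation}\label{eq:PBk}
\{\theta_i,\lambda_j\}_k=\lambda_i^{k-1}\delta_{ij}\,,\qquad\{\theta_i,\theta_j\}_k=\{\lambda_i,\lambda_j\}_k=0\,.
\end{equation}
Any linear combination of these brackets is a direct sum of two-dimensional brackets, so it is Poisson. Moreover $\{f,H_m\}_k=\sum_i\lambda_i^{k+m-2}\,\partial f/\partial\theta_i$, which gives \eqref{eq:lenard}.

The symplectic form of $\PB_0$ is $\Omega$. Let $\pi_2$ be the bivector \eqref{eq:PB2}. The recursion operator
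\begin{equation}\label{eq:N}
\cN Y=\pi_2(\,\cdot\,,\iota_Y\Omega)
\end{equation}
multiplies $\partial/\partial\theta_i$ and $\partial/\partial\lambda_i$ by $\lambda_i^2$. Hence
\begin{equation}\label{eq:rec}
\{\,\cdot\,,f\}_{k+2}=\cN\,\{\,\cdot\,,f\}_k\,.
\end{equation}
All brackets of even degree are therefore obtained from \eqref{eq:PB2} and \eqref{eq:Omega}, without diagonalizing $L$.

A translation of the $q_i$ shifts all $\theta_i$ by a constant, so the brackets descend to $\cL$. The scaling $p\to cp$ multiplies $L$ and $\lambda$ by $c$, and also shifts $\theta$ by a constant. So $\{L_1,L_2\}_k$ is homogeneous of degree $k$.

\subsection{The Poisson structure of degree one}

Let $A=L-vv^t$ be the antisymmetric part of $L$. By \eqref{eq:rho}, $v^t\Pi_i\neq0$ for all $i$. Thus $v$ is a cyclic vector for $L^t$, and hence for $A$. Orthogonalizing $v,Av,A^2v,\dots$ gives $n$ non-zero vectors, computed by the Lanczos recursion
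\begin{equation}
w_1=v\,,\qquad w_2=Av\,,\qquad w_{k+1}=Aw_k+\frac{|w_k|^2}{|w_{k-1}|^2}\,w_{k-1}\,.
\end{equation}

\begin{prop}\label{prop:one}
The symplectic form $\omega=\sum_id\theta_i\wedge d\lambda_i$ of the bracket $\PB_1$ is
\begin{equation}\label{eq:omega1}
\omega=\sum_{i=1}^ndq_i\wedge dp_i-2\sum_{k=1}^{n-1}d\Big(\frac{w_{k+1}^t\,dw_k}{|w_k|^2}\Big)\,.
\end{equation}
This bracket has the form \eqref{eq:lin}, with the $r$-matrix of degree zero
\begin{equation}\label{eq:r}
r_{12}=\sum_{i=1}^nM(\Pi_i)\otimes\frac{\partial L}{\partial\lambda_i}\,,
\end{equation}
where the derivatives are taken in \eqref{eq:LS} at fixed $\theta$.
\end{prop}
\proof By \eqref{eq:rho}, $[r_{12},L_1]=\sum_i\partial_{\theta_i}L\otimes\partial_{\lambda_i}L$. This proves the second statement, as in the general construction of \cite{BV}.

For the first, let $\Phi$ be the matrix with columns $\Pi_ix$. Let $\Lambda=\diag(\lambda_i)$, $\chi(z)=\det(z-L)$, and let $\mathsf V_{ki}=\lambda_i^{k-1}$ be the Vandermonde matrix. We compute the one-form
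\[
\vartheta=\tr(L\,d\Phi\,\Phi^{-1})=\tr(\Lambda\,\Phi^{-1}d\Phi)
\]
from two factorizations of $\Phi$. The sign $\equiv$ denotes equality up to exact forms.

\emph{First factorization.} We have $z^n=\det(z-N)=\chi(z)\big(1+y^t(z-L)^{-1}x\big)$, so $y^t\Pi_ix=\lambda_i^n/\chi'(\lambda_i)$. Since $(\lambda_i-N)\Pi_ix=(y^t\Pi_ix)\,x$, it follows that
\[
\Pi_ix=\frac1{\chi'(\lambda_i)}\sum_{k=0}^{n-1}\lambda_i^{n-1-k}N^kx\,.
\]
Thus $\Phi=Q\,\mathsf P\,\mathsf V\diag(1/\chi'(\lambda_i))$, where $\mathsf P$ reverses the rows and $Q=(x,Nx,\dots,N^{n-1}x)$ is lower triangular. Then $\tr(N\,dQ\,Q^{-1})=0$ and $\tr(xy^t\,dQ\,Q^{-1})=y^tdx\equiv\sum_ip_i\,dq_i$. Hence
\begin{equation}\label{eq:th1}
\vartheta\equiv\sum_ip_i\,dq_i+\tr(\Lambda\mathsf V^{-1}d\mathsf V)-\sum_i\lambda_i\,d\log|\chi'(\lambda_i)|\,.
\end{equation}

\emph{Second factorization.} Let $O$ be the orthogonal matrix with columns $w_k/|w_k|$. The matrix $J=O^tLO$ is tridiagonal, with diagonal $(H_1,0,\dots,0)$ and $J_{k+1,k}=-J_{k,k+1}=|w_{k+1}|/|w_k|$. Define polynomials by $f_1=H_1^{-1/2}$ and $zf_k=\sum_lJ_{kl}f_l$ for $k<n$, and let $F$ be the lower triangular matrix of their coefficients.

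The columns of $O^t\Phi$ are eigenvectors of $J$ with first components $f_1\lambda_i\rho_i$. So $\Phi=OF\,\mathsf V\diag(\lambda_i\rho_i)$, and
\begin{equation}\label{eq:th2}
\vartheta\equiv\tr(J\,O^tdO)+\tr(J\,dF\,F^{-1})+\tr(\Lambda\mathsf V^{-1}d\mathsf V)+\sum_i\lambda_i\,d\log\rho_i\,.
\end{equation}
The first term equals $-2\sum_kw_{k+1}^tdw_k/|w_k|^2$. For the second, let $\ell_k$ be the leading coefficient of $f_k$. Then $\ell_k=J_{k,k+1}\ell_{k+1}$ and $f_{k+1}=\ell_{k+1}(z^k-H_1z^{k-1}+\cdots)$, so that $J_{k,k+1}(dF\,F^{-1})_{k+1,k}=-dH_1$. Also $J_{11}\,d\log f_1=-\half dH_1$. The second term is therefore exact.

Finally, $\sum_{i\neq j}\lambda_i\,d\log(\lambda_i+\lambda_j)=(n-1)\,dH_1$ is exact. Comparing \eqref{eq:th1} and \eqref{eq:th2} yields
\[
\sum_i\lambda_i\,d\theta_i\equiv\sum_i\lambda_i\,d\log|\rho_i\chi'(\lambda_i)|\equiv\sum_ip_i\,dq_i+2\sum_k\frac{w_{k+1}^t\,dw_k}{|w_k|^2}\,,
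\]
and \eqref{eq:omega1} follows by differentiation. \qed

For instance, at $n=2$,
\begin{equation}
\omega=dq_1\wedge dp_1+dq_2\wedge dp_2-d\Big((1-E_{12})\,\frac{p_1\,dp_2-p_2\,dp_1}{p_1+p_2}\Big)\,.
\end{equation}
The form \eqref{eq:omega1} is even in each $v_i$, hence rational in $p_i$ and $e^{q_i}$. By \eqref{eq:rec} the same is true of all the brackets. This completes the proof of Theorem \ref{thm:main}(i) for this model.

\begin{rmk}
The numerator of the Weyl function $v^t(z-L)^{-1}x$ takes the value $\lambda_i\rho_i\chi'(\lambda_i)$ at $\lambda_i$. The proof thus identifies $\PB_1$, up to sign, with the Atiyah--Hitchin bracket of this function, as written in \cite{FG}. For $k\neq1$, the terms $\log(\lambda_i+\lambda_j)$ in $\theta_i$ make \eqref{eq:PBk} differ from the corresponding brackets of \cite{FG}.
\end{rmk}

\subsection{Absence of a constant $r$-matrix}

Call a bivector on $\cL$ \emph{linear} if the bracket of any two entries of $L$ is a combination of entries with constant coefficients. Call it \emph{involutive} if the spectral invariants of $L$ commute. A bracket \eqref{eq:lin} with constant $r$ has both properties. The Jacobi identity will not be needed.

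We shall use the following fact twice. Suppose that an involutive bivector is tangent to the fibres of a fibration, and that the $dH_m$ span the cotangent space of the fibre at generic points. Then the bivector is zero.

\begin{prop}\label{prop:nogoDP}
For $n\geq3$, every linear involutive bivector on the Degasperis--Procesi Lax matrices is zero.
\end{prop}
\proof The span $\cW$ of the entries of $L$ has a basis of monomials: the $v_iv_j$ with $i\leq j$, which span a subspace $\cS$, and the $x_ky_l=v_kv_l\,e^{q_k-q_l}$ with $k<l$. A basis monomial which depends on $q$ is determined by its $q$-dependent factor.

\emph{Step 1: a vector field $Y$ which preserves $\cW$ also preserves $\cS$.} The functions $Y\log v_i$ and $Y\log E_i$ are Laurent polynomials in $(v,E)$. So $Y=\sum_mm\,D_m$, where $m$ runs over Laurent monomials and each $D_m$ has the form $\sum_i(c_i\,v_i\partial_{v_i}+d_i\,\partial_{q_i})$ with constants $c_i,d_i$. If $w$ is a basis monomial and $D_mw\neq0$, then $mw$ must be a basis monomial.

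If $m$ depends on $q$, this can happen for at most one $w=v_iv_j$. But if $c_i\neq0$, then $D_m$ is non-zero on $v_i^2$ and on at least one of $v_iv_j$ and $v_j^2$, for $j\neq i$. So all $c_i$ vanish for such $m$, which proves the claim.

\emph{Step 2: $\{v_iv_j,x_ky_l\}=0$ for $k<l$.} Step 1 applied to $\{x_ky_l,\cdot\}$ shows that this bracket lies in $\cS$. Now decompose $Y=\{v_iv_j,\cdot\}$ as above. If $D_m(x_ky_l)\neq0$, the $q$-dependent factor of $m$ is $e^{q_l-q_k}$. Then $m$ determines the pair $(k,l)$, and the constants $c$ of $D_m$ vanish. So $d_k\neq d_l$ holds for exactly one pair of indices, which is impossible for $n\geq3$.

\emph{Step 3: all $p_i$ are Casimir functions.} For $1<j<n$ we have $p_j=L_{j-1,j}L_{j,j+1}/L_{j-1,j+1}$. By Step 2, $p_j$ commutes with both kinds of basis monomials. In the coordinates $p_i$, $L_{i,i+1}$, it follows that
\[
0=\{H_1,H_2\}=\{p_1,p_n\}\,(\partial_{p_n}-\partial_{p_1})H_2\,.
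\]
The last factor tends to $p_n-p_1$ when all $L_{i,i+1}\to0$. Hence $\{p_1,p_n\}=0$.

\emph{Step 4.} The bivector is now tangent to the fibres $p=\text{const}$, which have dimension $n-1$. When $E_k$ is the only non-zero $E_i$, the matrix $L$ is block triangular. Its eigenvalues are the $p_j$ with $j\neq k,k+1$, and the roots of
\[
(\lambda-p_k)(\lambda-p_{k+1})=p_kp_{k+1}E_k(2-E_k)\,.
\]
At $E=0$ and for distinct $p_i$, the vector $\partial\lambda/\partial E_k$ is therefore a non-zero multiple of $e_k-e_{k+1}$. So the polynomial matrix $(\partial H_m/\partial E_k)_{1\leq m\leq n}$ has generic rank $n-1$, and the bivector vanishes. \qed

\begin{rmk}\label{rmk:DP2}
For $n=2$, $\cL$ is open in the quadric $\det(L+L^t)=0$. Let $\varepsilon=e_{21}-e_{12}$. The vector fields $\dot L=[\varepsilon,L]$ and $\dot L=\varepsilon$ commute and are tangent to this quadric. Their wedge product is a non-zero Poisson bracket \eqref{eq:lin}, with $r=\varepsilon\otimes\varepsilon$. So the condition $n\geq3$ is sharp.
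\end{rmk}

\section{Novikov peakons}\label{sect:Nov}

We put hats on the Novikov variables and define
\begin{equation}
a_i=\hat p_i\,e^{\hat q_i}\,,\qquad b_i=\hat p_i\,e^{-\hat q_i}\,,\qquad G_{ij}=\hat p_i\hat p_j\hat E_{ij}\,,
\end{equation}
so that $G_{ij}=G_{ji}=a_ib_j$ for $i\leq j$. The Lax matrix is $\hat L=TG$ \cite{HLS}. The motion is generated by $H_1=\tr\hat L$ through
\begin{equation}\label{eq:PBN}
\{\hat p_i,\hat p_j\}_2=\half\fs_{ij}\,\hat p_i\hat p_j\hat E_{ij}^2\,,\quad\{\hat q_i,\hat p_j\}_2=\half\hat p_j\hat E_{ij}^2\,,\quad\{\hat q_i,\hat q_j\}_2=\half\fs_{ij}(1-\hat E_{ij}^2)\,.
\end{equation}
This is one half of the bracket used in \cite{HW,AFR}, where the Hamiltonian is $\half\tr\hat L$.

\subsection{The Poisson map}

Chang \cite{Chang} discovered a bijection between the pure peakon trajectories of the two equations. We need a correspondence which also matches the brackets and the Lax matrices, and we verify it directly.

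\begin{lemma}\label{lem:map}
Let $\xi_i=e^{2\hat q_i}$ and $\eta_i=e^{-q_i}$, with $\xi_0=\eta_{n+1}=0$. The relations
\begin{equation}\label{eq:map}
x_i^2=\xi_i-\xi_{i-1}\,,\qquad b_i=\eta_i-\eta_{i+1}
\end{equation}
define a diffeomorphism of the two phase spaces which maps \eqref{eq:PB2} to \eqref{eq:PBN}. If $B$ is the lower triangular matrix with $B_{ij}=b_ix_j$ for $i\geq j$, then
\begin{equation}\label{eq:gauge}
G=BB^t\,,\qquad L=B^tTB=B^t\hat L\,(B^t)^{-1}\,.
\end{equation}
\end{lemma}
\proof The positive numbers $c_i=x_i^2$ and $b_i$ are global coordinates on both spaces. From \eqref{eq:PB2},
\[
\{c_i,c_j\}_2=2\fs_{ij}c_ic_j\,,\quad\{c_i,\eta_j\}_2=c_i(2\eta_{\max(i,j)}-\eta_j)\,,\quad\{\eta_i,\eta_j\}_2=\half\eta_i(\eta_j-\eta_i)\ \ (i\geq j)\,.
\]
From \eqref{eq:PBN},
\[
\{b_i,b_j\}_2=\half\fs_{ij}b_ib_j\,,\quad\{\xi_i,b_j\}_2=b_j(2\xi_{\min(i,j)}-\xi_i)\,,\quad\{\xi_i,\xi_j\}_2=2\xi_j(\xi_i-\xi_j)\ \ (i\geq j)\,.
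\]
Since $\xi_i=\sum_{k\leq i}c_k$ and $\eta_j=\sum_{k\geq j}b_k$, each of these two lines is equivalent to
\[
\{c_i,c_j\}_2=2\fs_{ij}c_ic_j\,,\qquad\{b_i,b_j\}_2=\half\fs_{ij}b_ib_j\,,\qquad\{c_i,b_j\}_2=(\delta_{ij}-\fs_{ij})\,c_ib_j\,.
\]
For $i\leq j$ we have $(BB^t)_{ij}=\xi_ib_ib_j=G_{ij}$ and $(B^tTB)_{ij}=x_ix_j\eta_j^2=x_iy_j$. All entries of $T+T^t$ equal $2$, and $\sum_iB_{ij}=x_j\eta_j=v_j$. So $B^tTB$ satisfies \eqref{eq:charL}. \qed

The map commutes with translations and is birational between $(p,E)$ and the entries of $G$. Theorem \ref{thm:main}(i) therefore carries over to the Novikov model. By \eqref{eq:gauge}, the $r$-matrix of $\PB_1$ becomes
\begin{equation}
\hat r_{12}=\sum_i(B^t)^{-1}\Big(M(\Pi_i)\,B^t-\frac{\partial B^t}{\partial\theta_i}\Big)\otimes\frac{\partial\hat L}{\partial\lambda_i}\,.
\end{equation}

\subsection{The second symplectic structure}

Although the change of variables is only rational, $\Omega$ is polynomial in $(a,b)$.

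\begin{prop}\label{prop:OmegaN}
Define the one-forms
\[
\sigma_j^+=b_j\sum_{k\leq j}da_k+a_j\sum_{k>j}db_k\,,\qquad\sigma_j^-=b_j\sum_{k<j}da_k+a_j\sum_{k\geq j}db_k\,,\qquad\sigma_j=\half(\sigma_j^++\sigma_j^-)\,.
\]
Then
\begin{equation}\label{eq:OmegaN}
\Omega=6\sum_{i>j}\sigma_i\wedge\sigma_j+\sum_j\sigma_j^+\wedge\sigma_j^-\,.
\end{equation}
\end{prop}
\proof Let $(\xi(\tau),\eta(\tau))$, $0\leq\tau\leq2n$, be the staircase through the points
\[
(0,\eta_1),\ (\xi_1,\eta_1),\ (\xi_1,\eta_2),\ \dots,\ (\xi_n,\eta_n),\ (\xi_n,0)\,,
\]
each side being described affinely in unit time. A prime denotes $\partial_\tau$, and $d$ is the differential on phase space at fixed $\tau$. Put $F_k(\tau)=\int_0^\tau\eta^k\xi'$. The quantities $x_j^2$, $v_jx_j$, $v_j^2$, $v_jy_j$, $y_j^2$ equal $c_j\eta_j^k$ for $k=0,\dots,4$. Hence \eqref{eq:Omega2} reads
\[
\Omega=\frac12\int_0^{2n}\big(3\,dF_2'\wedge dF_2-4\,dF_3'\wedge dF_1+dF_4'\wedge dF_0\big)\,.
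\]
Let $\nu=\xi'd\eta-\eta'd\xi$ and $\nu_k=k\int_0^\tau\eta^{k-1}\nu$, with $\nu_0=0$. Then $dF_k=\eta^kd\xi+\nu_k$. For $k+l=4$ and $k\geq1$, an integration by parts gives
\[
\int dF_k'\wedge dF_l=\int\nu_k'\wedge\nu_l+\int(4\eta^3\nu+\eta^4d\xi')\wedge d\xi\,.
\]
There are no boundary terms, because $\nu_l(0)=0$ and $\eta(2n)=0$. The last integral drops out of $\Omega$, since $3-4+1=0$.

Put $\zeta=\half\nu_2-\eta\nu_1$, so that $\zeta'=-\eta'\nu_1$. Integrating by parts once more,
\[
\Omega=6\int\eta\,\nu_1'\wedge\zeta=6\int\zeta'\wedge\zeta=6\iint_{\tau>\bar\tau}\zeta'(\tau)\wedge\zeta'(\bar\tau)\,.
\]
On the horizontal sides $\zeta'=0$. On the $j$-th vertical side $\zeta'=b_j(dF_1-\eta\,d\xi_j)$, and
\[
F_1=\sum_{k<j}a_k+\xi_j\eta_j=\sum_{k\leq j}a_k+\xi_j\eta_{j+1}\,.
\]
So $\zeta'$ varies affinely from $\sigma_j^-$ to $\sigma_j^+$ along this side. Two sides $i>j$ contribute $\sigma_i\wedge\sigma_j$ to the double integral, and a single side contributes $\frac16\sigma_j^+\wedge\sigma_j^-$. \qed

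\subsection{Absence of a constant $r$-matrix}

The gauge transformation \eqref{eq:gauge} is not linear, so Proposition \ref{prop:nogoDP} does not transfer and a separate argument is needed.

\begin{prop}\label{prop:nogoN}
For $n\geq3$, every linear involutive bivector on the Novikov Lax matrices is zero.
\end{prop}
\proof The entries of $\hat L$ span the same space as the linearly independent functions $G_{ij}$, $i\leq j$. Put $s=G_{11}$ and $s'=G_{nn}$, and write
\[
G_{1j}=\alpha\,G_{2j}\quad(j\geq2)\,,\qquad G_{in}=\beta\,G_{i,n-1}\quad(i\leq n-1)\,.
\]
The manifold $\cL$ is parametrized by $s,\alpha,\beta,s'$ and the inner block $(G_{ij})_{1<i,j<n}$. All the identities below are rational, so the inequalities defining $\cL$ play no role. Let $G^{(1)}$ and $G^{(n)}$ be obtained from $G$ by deleting the first, respectively the last, row and column. The spectral invariants are generated by
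\[
\Delta(z)=\det(\II+zTG)=\det(T^{-1}+zG)\,.
\]

\emph{Step 1: no bracket of two entries contains $s$ or $s'$.} The derivative of the bivector with respect to $s$ is a bivector with constant values on the entries. Apply a vector field with constant values on the entries to the relation $G_{ij}G_{jk}=G_{jj}G_{ik}$, where $i<j<k$. By linear independence, it annihilates these four entries. Every entry other than $s,s'$ occurs in such a relation. So the derivative of the bivector is $c_0\,\partial_s\wedge\partial_{s'}$ for a constant $c_0$.

The function $\Delta(z)$ is affine in $s$. As $T$ is triangular, its slope is $z\Delta_1(z)$, where $\Delta_1$ is the generating function for $G^{(1)}$. The coefficient of $s^2$ in $\{\Delta(z),\Delta(\bar z)\}=0$, for independent $z,\bar z$, gives
\[
\{\Delta_1(z),\Delta_1(\bar z)\}+c_0\big(\Delta_1(z)\,\partial_{s'}\Delta_1(\bar z)-\Delta_1(\bar z)\,\partial_{s'}\Delta_1(z)\big)=0\,.
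\]
Setting $z=0$ shows that $c_0=0$. It follows also that the spectral invariants attached to $G^{(1)}$ commute. The same argument applies to $s'$ and $G^{(n)}$.

\emph{Step 2: the case $n=3$.} Put $g=G_{22}$. By Step 1, the space $\cW'$ spanned by $g$, $g\alpha$, $g\beta$, $g\alpha\beta$ contains all brackets of entries. If a vector field $Y$ preserves $\cW'$, then $Y\alpha$ and $Y\beta$ are polynomials in $\alpha,\beta$. The identity $g\beta\,Y\alpha=Y(g\alpha\beta)-\alpha Y(g\beta)$ shows that $Y\alpha$ does not depend on $\beta$. Likewise $Y\beta$ does not depend on $\alpha$. Define
\[
u_1=\{\alpha,g\}\,,\qquad u_2=\{g,\beta\}\,,\qquad m=g\{\alpha,\beta\}\,.
\]
Then $u_1$ and $\{\alpha,g\beta\}=m+\beta u_1$ are polynomials in $\alpha$, while $u_2$ and $\{g\alpha,\beta\}=m+\alpha u_2$ are polynomials in $\beta$. Hence
\begin{equation}\label{eq:m}
m\in\mathrm{span}(1,\alpha,\beta,\alpha\beta)\,,\qquad u_1=-\partial_\beta m\,,\qquad u_2=-\partial_\alpha m\,.
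\end{equation}

Now use the coordinates $g,\alpha,\beta$, $S=s-g\alpha^2$ and $S'=s'-g\beta^2$. Their brackets do not depend on $S$ or $S'$. With $\bar\alpha=1+\alpha$, $\bar\beta=1+\beta$ and $w=1+\alpha+\beta$, one has
\[
H_1=S+S'+gw^2\,,\qquad H_0=\log(gSS')\,,\qquad-H_{-1}=\frac{\bar\alpha^2}{S}+\frac{\bar\beta^2}{S'}+\frac1g\,.
\]
Expand $\{H_1,H_0\}=\{H_1,H_{-1}\}=0$ in $1/S$ and $1/S'$. This shows that $H_1$ commutes with all five coordinates.

Write $Y=\{S,\cdot\}$ and $Z=\{S',\cdot\}$, and expand $\{H_{-1},H_0\}=0$ in the same way. The coefficient of $1/(S^2S')$ gives $\{S,S'\}=0$. The coefficients of $1/S$, $1/S'$, $1/S^2$ and $1/S'^2$ give in turn
\begin{equation}\label{eq:YZ}
Y\log g=-2\bar\alpha u_1\,,\qquad Z\log g=2\bar\beta u_2\,,\qquad Y\alpha=\bar\alpha^2u_1\,,\qquad Z\beta=-\bar\beta^2u_2\,.
\end{equation}
The coefficient of $1/(SS')$ gives
\begin{equation}\label{eq:cross}
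\bar\alpha\,Z\alpha+\bar\beta\,Y\beta=0\,.
\end{equation}
By \eqref{eq:YZ}, $0=\{H_1,\log g\}=2(\beta u_1-\alpha u_2)$. Together with \eqref{eq:m}, this forces $m=e+c\,\alpha\beta$, $u_1=-c\alpha$ and $u_2=-c\beta$, with constants $c,e$. Next, $\{H_1,\alpha\}=\{H_1,\beta\}=0$ give
\begin{align*}
Z\alpha&=(w^2-\bar\alpha^2)u_1+2wm=c\,\alpha\beta^2+2ew\,,\\
Y\beta&=-(w^2-\bar\beta^2)u_2-2wm=-c\,\alpha^2\beta-2ew\,.
\end{align*}
Equation \eqref{eq:cross} becomes $(\alpha-\beta)(2ew-c\,\alpha\beta)=0$. So $c=e=0$, and all brackets vanish.

\emph{Step 3: induction.} Let $n\geq4$. By Step 1, for each fixed $\alpha$ the brackets of the entries of $G^{(1)}$ define a linear involutive bivector for $n-1$ peakons. It vanishes by induction, and so do the brackets of the entries of $G^{(n)}$. The entries of these two matrices contain a coordinate system on $\cL$. Hence the entries of the inner block are Casimir functions, and the bivector is tangent to the fibres with coordinates $(s,\alpha,\beta,s')$.

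It remains to show that the spectral invariants have generic rank $4$ on these fibres. It is enough to check this in the limit where the inner block is diagonal. There $T^{-1}+zG$ is block triangular, and $\Delta(z)$ is the product of
\[
1+z\,(s+G_{22}+2\alpha G_{22})+z^2G_{22}\,(s-\alpha^2G_{22})\,,
\]
of a similar factor depending on $(s',\beta)$, and of factors which are constant on the fibre. The Jacobian of the two displayed coefficients with respect to $(s,\alpha)$ is $-2G_{22}^2(1+\alpha)$. The two quadratic factors are generically coprime, so the rank is $4$. \qed

\begin{rmk}
For $n=2$, the non-zero linear bracket found in Section 4.2 of \cite{AFR} equals $2\PB_1$ on $\cL$. Indeed, both have the Casimir function $H_1$ on this three-dimensional manifold, so they are proportional. The bracket of \cite{AFR} gives $\{G_{11},H_2\}=-4G_{12}(G_{11}+G_{12})=2\dot G_{11}$, which fixes the ratio. Thus $\PB_1$ is the extension to all $n$ of that exceptional structure.
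\end{rmk}

With Proposition \ref{prop:nogoDP} and Remark \ref{rmk:DP2}, this proves Theorem \ref{thm:main}(ii).

\section{Polynomial structures for peakons}\label{sect:poly}

\subsection{Even degrees}

\begin{prop}
For even $k\geq2$, $\{L_1,L_2\}_k$ is polynomial in the entries of $L$, and $\{\hat L_1,\hat L_2\}_k$ is polynomial in the entries of $\hat L$.
\end{prop}
\proof \emph{Degasperis--Procesi.} The entries of $L$ generate the same ring $\cR$ as the $v_iv_j$ and the $x_iy_j$ with $i\leq j$. Let $\cF$ be the $\cR$-module of one-forms generated by all $v_i\,dv_j$, and by $y_j\,dx_i$ and $x_i\,dy_j$ for $i\leq j$. Let $\cD$ be the $\cR$-module of vector fields $Y$ such that, for all $l$,
\[
Yv_l\in\sum_{h}\cR\,v_h\,,\qquad Yx_l\in\sum_{h\leq l}\cR\,x_h\,,\qquad Yy_l\in\sum_{h\geq l}\cR\,y_h\,.
\]
Then $d\cR\subset\cF$, and the pairing of $\cF$ with $\cD$ takes values in $\cR$.

By \eqref{eq:Omega2}, $\Omega$ is a combination over $\cR$ of products of two generators of $\cF$, of the $dv_i\wedge dv_j$, and of the $dx_i\wedge dy_j$ with $i\leq j$. Hence $\iota_Y\Omega\in\cF$ for $Y\in\cD$.

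The bracket \eqref{eq:PB2} reads
\begin{equation}\label{eq:vxy}
\begin{aligned}
&\{x_i,x_j\}_2=\half\fs_{ij}x_ix_j\,,&&\{x_i,v_j\}_2=\half T_{ij}v_ix_j\,,\\
&\{y_i,y_j\}_2=\half\fs_{ij}y_iy_j\,,&&\{y_i,v_j\}_2=-\half T_{ji}v_iy_j\,,\\
&\{x_i,y_j\}_2=T_{ij}v_iv_j-\half\fs_{ij}x_iy_j\,,\qquad&&\{v_i,v_j\}_2=-\half x_iy_j\quad(i<j)\,.
\end{aligned}
\end{equation}
Since $T_{ij}=0$ for $i<j$, it maps $\cF$ into $\cD$. Indeed, for the generator $y_j\,dx_i$ with $i\leq j$,
\begin{gather*}
y_j\{x_i,x_l\}_2=\half\fs_{il}(x_iy_j)\,x_l\,,\qquad y_j\{x_i,v_l\}_2=\half T_{il}(x_ly_j)\,v_i\,,\\
y_j\{x_i,y_l\}_2=T_{il}(v_iv_l)\,y_j-\half\fs_{il}(x_iy_j)\,y_l\,,
\end{gather*}
and the terms containing $T_{il}$ have $l\leq i\leq j$. The generator $x_i\,dy_j$ is treated symmetrically. For $v_i\,dv_j$ the claim is read off from the right column of \eqref{eq:vxy}.

Thus $\{\cdot\,,f\}_2\in\cD$ for $f\in\cR$, and $\cN\cD\subset\cD$ by \eqref{eq:N}. By \eqref{eq:rec}, $\{\cR,\cR\}_k\subset\cR$ for even $k\geq2$.

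\emph{Novikov.} Let $\cR$ be generated by the $a_ib_j$ with $i\leq j$. Define $\cF$ and $\cD$ as before, with $(a,b)$ in place of $(x,y)$ and without $v$. The bracket \eqref{eq:PBN} is the left column of \eqref{eq:vxy}, with $(x,y)$ replaced by $(a,b)$ and $v_iv_j$ by $G_{ij}\in\cR$. So it maps $\cF$ into $\cD$. The forms $\sigma_j^\pm$ belong to $\cF$, so $\iota_Y\Omega\in\cF$ for $Y\in\cD$ by \eqref{eq:OmegaN}. The conclusion follows as above. \qed

\begin{rmk}
These brackets are polynomial in the amplitudes. Their Jacobi identities, their compatibility and the recursion relations between positive Hamiltonians therefore remain valid when antipeakons are present.
\end{rmk}

\subsection{Odd degrees}

Let $\cL_\CC$ be the complex manifold with coordinates $v_i\neq0$ and $E_i\neq0,1$. A bracket polynomial in $L$ is rational and has no pole on $\cL_\CC$. The same holds for a bracket polynomial in $\hat L$. Indeed, $B$ is holomorphic and invertible on $\cL_\CC$, and by \eqref{eq:gauge} both $B$ and $L$ are locally holomorphic functions of $G$. The second half of Theorem \ref{thm:main}(iii) thus follows from the next result.

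\begin{prop}
Let $n\geq3$ and let $k$ be odd. Every Poisson bracket on $\cL$ which is rational in $(v,E)$ and obeys
\begin{equation}\label{eq:hyp}
\{f,H_m\}=\{f,H_{m+k-2}\}_2\,,\qquad m=1,\dots,n\,,
\end{equation}
has a pole along a component of the hypersurface $\prod_{i<j}(\lambda_i+\lambda_j)=0$ of $\cL_\CC$.
\end{prop}
\proof Condition \eqref{eq:hyp} means that $\{f,\lambda_i\}=\lambda_i^{k-1}\rho_i\,\partial f/\partial\rho_i$. Consider the functions $\phi=\log(\rho_1/\rho_3)$ and $\psi=\log(\rho_2/\rho_3)$ on $\cL$, and put $c=\{\phi,\psi\}$. Denote by $\phi_i,\psi_i$ the constants $\rho_i\partial\phi/\partial\rho_i$ and $\rho_i\partial\psi/\partial\rho_i$. The Jacobi identity gives
\[
\{c,\lambda_i\}=\phi_i\{\lambda_i^{k-1},\psi\}+\psi_i\{\phi,\lambda_i^{k-1}\}=0\,.
\]
So $c$ does not depend on $\rho$. By \eqref{eq:LS}, $c$ is an algebraic function of $(\lambda,\rho)$, each branch of which corresponds to a choice of signs in $v_i=\pm\sqrt{p_i}$. The mean $\bar c$ of its branches is a rational function of $\lambda$ alone.

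We now construct coordinates near the hypersurface. Put $\epsilon=\lambda_1+\lambda_2$ and $\rho_2=\epsilon\tilde\rho_2$. In the variables $(\lambda,\rho_1,\tilde\rho_2,\rho_3,\dots,\rho_n)$, the functions $U_j,V_j,W_j$ with $1\leq j\leq n$ are regular at a generic point of $\epsilon=0$. They are also non-zero there. Indeed, the monomial indexed by $\{1,\dots,j\}$ keeps a non-zero coefficient in $U_j$ and $V_j$, and its square occurs in $U_jV_j$ but not in $U_{j+1}V_{j-1}$. Since
\[
e^{q_{n+1-j}}-e^{q_{n-j}}=\frac{W_j}{V_{j-1}V_j}\,,
\]
the map \eqref{eq:LS} is holomorphic near such a point, with $p_i\neq0$ and $E_i\neq0,1$.

This map has a holomorphic left inverse. The eigenvalues are simple and non-zero, the $\rho_i$ are given by \eqref{eq:rho}, and $L+L^t=2vv^t$ implies
\[
(\Pi_1x)^t\,\Pi_2x=2\lambda_1\lambda_2\,\rho_1\tilde\rho_2\,.
\]
So the $\lambda_i$ and the ratios of $\rho_1,\tilde\rho_2,\rho_3,\dots,\rho_n$ are local coordinates on $\cL_\CC$, for any choice of signs of the $v_i$.

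Suppose that the bracket has no pole along any component of the hypersurface. Then every branch of
\[
\{\phi\,,\,\psi-\log\epsilon\}=c-\lambda_1^{k-1}/\epsilon
\]
is regular at generic points of $\epsilon=0$. Hence so is $\bar c-\lambda_1^{k-1}/\epsilon$.

Now exchange the indices $1$ and $2$ in the construction, that is, put $\rho_1=\epsilon\tilde\rho_1$. The bracket $\{\phi-\log\epsilon\,,\,\psi\}$ shows in the same way that $\bar c+\lambda_2^{k-1}/\epsilon$ has no pole at $\epsilon=0$. Subtracting, we find that $\lambda_1^{k-1}+\lambda_2^{k-1}$ vanishes for $\lambda_2=-\lambda_1$. This is false for odd $k$. \qed

The hypersurface does not meet the pure peakon sector, where all $\lambda_i$ are positive. This is why the odd brackets \eqref{eq:PBk} are analytic on $\cP$.

\section{Conclusion}

The Degasperis--Procesi and Novikov peakons share one hierarchy of compatible Poisson structures. Its recursion operator $\cN$ is explicit and raises the degree by two. The brackets of positive even degree are polynomial in both Lax matrices. The bracket of degree one is a rational correction of the canonical structure, and from three peakons on no constant $r$-matrix can replace it.

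Two problems are left open. The first is to write the quartic bracket in tensor form with constant structure matrices, as was done in \cite{AFR} for the quadratic one, and to identify the corresponding Yang--Baxter equations. The second is the periodic case. The kernel $\kappa$ has a periodic analogue, but our proof of compatibility uses the scattering of the peakons and does not apply on a circle.

\begin{thebibliography}{99}

\bibitem{BV}
O. Babelon, C.-M. Viallet,
\textsl{Hamiltonian structures and Lax equations,}
Phys. Lett. B \textbf{237}, 411 (1990).

\bibitem{RB}
O. Ragnisco, M. Bruschi,
\textsl{Peakons, $r$-matrix and Toda lattice,}
Physica A \textbf{228}, 150 (1996), \texttt{arXiv:solv-int/9509012}.

\bibitem{AFR}
J. Avan, L. Frappat, E. Ragoucy,
\textsl{Integrable quadratic structures in peakon models,}
\texttt{arXiv:2203.13593}.

\bibitem{dGHH}
A. Degasperis, D.D. Holm, A.N.W. Hone,
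\textsl{Integrable and non-integrable equations with peakons,}
in: Nonlinear Physics: Theory and Experiment II, World Scientific (2003), pp. 37--43, \texttt{arXiv:nlin/0209008}.

\bibitem{HW}
A.N.W. Hone, J.P. Wang,
\textsl{Integrable peakon equations with cubic nonlinearity,}
J. Phys. A \textbf{41}, 372002 (2008), \texttt{arXiv:0805.4310}.

\bibitem{Magri}
F. Magri,
\textsl{A simple model of the integrable Hamiltonian equation,}
J. Math. Phys. \textbf{19}, 1156 (1978).

\bibitem{AFR23}
J. Avan, L. Frappat, E. Ragoucy,
\textsl{A new integrable structure associated to the Camassa--Holm peakons,}
\texttt{arXiv:2309.08412}.

\bibitem{AFR25}
J. Avan, L. Frappat, E. Ragoucy,
\textsl{Quadratic Poisson brackets for the Camassa--Holm peakons,}
\texttt{arXiv:2512.11066}.

\bibitem{GV}
M.I. Gekhtman, K.L. Vaninsky,
\textsl{The family of analytic Poisson brackets for the Camassa--Holm hierarchy,}
\texttt{arXiv:0708.3681}.

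\bibitem{FG}
L. Faybusovich, M. Gekhtman,
\textsl{Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices,}
Phys. Lett. A \textbf{272}, 236 (2000), \texttt{arXiv:nlin/0006045}.

\bibitem{DHH}
A. Degasperis, D.D. Holm, A.N.W. Hone,
\textsl{A new integrable equation with peakon solutions,}
Theor. Math. Phys. \textbf{133}, 1463 (2002), \texttt{arXiv:nlin/0205023}.

\bibitem{LS}
H. Lundmark, J. Szmigielski,
\textsl{Degasperis--Procesi peakons and the discrete cubic string,}
Int. Math. Res. Pap. \textbf{2005}, no. 2, 53 (2005), \texttt{arXiv:nlin/0503036}.

\bibitem{Moser}
J. Moser,
\textsl{Three integrable Hamiltonian systems connected with isospectral deformations,}
Adv. Math. \textbf{16}, 197 (1975).

\bibitem{Symes}
W.W. Symes,
\textsl{The $QR$ algorithm and scattering for the finite nonperiodic Toda lattice,}
Physica D \textbf{4}, 275 (1982).

\bibitem{HLS}
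A.N.W. Hone, H. Lundmark, J. Szmigielski,
\textsl{Explicit multipeakon solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation,}
Dyn. PDE \textbf{6}, 253 (2009), \texttt{arXiv:0903.3663}.

\bibitem{Chang}
X.-K. Chang,
\textsl{On isospectral flows related to (dual) cubic strings: Novikov, DP peakons and B, C-Toda lattices,}
\texttt{arXiv:2509.04828}.

\end{thebibliography}
\end{document}
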